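\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Aone}{\mathbb{A}^1}
\newcommand{\Zc}{\mathfrak{Z}}
\newcommand{\Pc}{\mathfrak{P}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
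\newcommand{\bq}{\mathbf{q}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\tor}[1]{\langle #1\rangle}
\newcommand{\ant}{{\ast\text{-}\mathrm{inv}}}
\newcommand{\Li}{\mathrm{Li}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\trdeg}{trdeg}
\allowdisplaybreaks

\title[The Coaction over Global Function Fields]{The Coaction on $\infty$-adic Multiple Zeta Values over Global Function Fields and Its Optimal Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $A$ be the ring of elements of a global function field $K$ that are regular away from a place $\infty$. We prove that deconcatenation of indices makes the algebra of $\infty$-adic multiple zeta values of $A$ a comodule over its quotient by $\zeta_A(q-1)$, and that the antipode is the $\ast$-inverse. For $A=\FF_q[\theta]$ this is a conjecture of Mishiba, proved by Tsui. We allow any genus and any degree of $\infty$, and we also treat multiple $L$-values. The coaction exists over an algebraic extension of $K$ exactly when the extension contains the Hilbert class field of $A$. For $A=\FF_q[\theta]$, it exists over a subring of $\ov K$ exactly when the subring contains an explicit semilocal ring, strictly smaller than the field required in Tsui's theorem.
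\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Classical Background}
An \emph{index} is a finite, possibly empty, sequence $\fs=(s_1,\ldots,s_r)$ of positive integers. Its weight is $s_1+\cdots+s_r$. Cutting it after the $i$-th entry gives $\fs[:i]=(s_1,\ldots,s_i)$ and $\fs[i+1:]=(s_{i+1},\ldots,s_r)$. The real multiple zeta values
\[
\zeta(\fs)=\sum_{n_1>\cdots>n_r\ge1}n_1^{-s_1}\cdots n_r^{-s_r}\qquad(s_1\ge2)
\]
have motivic lifts, whose algebra is a comodule over its quotient by $\zeta^{\fm}(2)$ \cite{Bro12}. Transferring this structure to the real numbers themselves is an open problem in transcendence theory. Over function fields, one can work with the values directly.

\subsection{\texorpdfstring{$\infty$}{Infinity}-adic Multiple Zeta Values}
Let $X$ be a smooth projective geometrically connected curve of genus $g$ over $\FF_q$, of characteristic $p$, with function field $K$. Fix a closed point $\infty$ of degree $\delta$, put $Q=q^\delta$, and let $A\subset K$ be the ring of functions regular away from $\infty$. Let $K_\infty$ be the completion, $\CC_\infty$ its completed algebraic closure, and $\ov K$ the algebraic closure of $K$ in $\CC_\infty$. The \emph{Hilbert class field} $H\subset\ov K$ of $A$ is the maximal unramified abelian extension of $K$ in which $\infty$ splits completely.

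Choose a uniformizer $\pi\in K$ at $\infty$. For $a\ne0$, put $d(a)=-v_\infty(a)$ and let $\sgn(a)\in\FF_Q^\times$ be the residue of $\pi^{d(a)}a$. Fix representatives of $\FF_Q^\times/\FF_q^\times$, and let $A_+$ consist of the nonzero $a\in A$ whose sign is one of them. Put $S_d(s)=\sum_{a\in A_+,\,d(a)=d}a^{-s}$. Thakur's \emph{$\infty$-adic multiple zeta values} \cite{Tha04} and their \emph{$\ast$-inverse values} (see \cite{Mis26}) are
\begin{equation}\label{eq:def}
\zeta_A(\fs)=\sum_{d_1>\cdots>d_r\ge0}\prod_{i=1}^rS_{d_i}(s_i),\qquad
\zeta_A^\ant(\fs)=(-1)^r\sum_{0\le d_1\le\cdots\le d_r}\prod_{i=1}^rS_{d_i}(s_i).
\end{equation}
We abbreviate $\fz=\zeta_A(q-1)$, which is a $1$-unit of $K_\infty$. For a subring $R\subseteq\ov K$, let $\Zc_R\subset\CC_\infty$ be the $R$-algebra generated by all $\zeta_A(\fs)$. Put $\ov\Zc_R=\Zc_R/\fz\Zc_R$, and denote classes by a bar. We say that \emph{the coaction exists over $R$} if there is an $R$-algebra homomorphism $\widetilde\Delta\colon\Zc_R\to\Zc_R\otimes_R\ov\Zc_R$ such that, for every index,
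\begin{equation}\label{eq:coaction}
\widetilde\Delta(\zeta_A(\fs))=\sum_{i=0}^r\zeta_A(\fs[:i])\otimes\ov{\zeta_A(\fs[i+1:])}.
\end{equation}

When $A=\FF_q[\theta]$, we take $A_+$ to be the monic polynomials and put $L_d=\prod_{i=1}^d(\theta-\theta^{q^i})$. Replacing $S_d(s)$ by $L_d^{-s}$ in $\zeta_A(\fs)$ gives the Carlitz multiple polylogarithm value $\Li_\fs(\mathbf1)$. The following is known.

\begin{thm}[Mishiba, Tsui]\label{thm:known}
Let $A=\FF_q[\theta]$, and let $R\subseteq\ov K$ be a subring containing $L_1$.
\begin{enumerate}
\item \textup{\cite[Theorem 1.3.4]{Mis26}} The values $\Li_\fs(\mathbf1)$ span $\Zc_R$, and there is an $R$-algebra homomorphism $\Zc_R\to\Zc_R\otimes_R\ov\Zc_R$ satisfying \eqref{eq:coaction} with $\Li_\fs(\mathbf1)$ in place of $\zeta_A(\fs)$.
\item \textup{\cite{Tsu26}} If $\FF_p(L_1)\subseteq R$, this homomorphism satisfies \eqref{eq:coaction} itself, and the antipode of $\ov\Zc_R$ sends $\ov{\zeta_A(\fs)}$ to $\ov{\zeta_A^\ant(\fs)}$.
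\end{enumerate}
\end{thm}

Part (ii) was conjectured in \cite[Conjecture 1.3.7]{Mis26}. Tsui also shows that it fails for $q=2$ and $R=\FF_2[L_1]$. Both proofs use the complete list of linear relations coming from \cite{ND21,CCM23,IKLNP24}, as does Lai's related construction of derivations \cite{Lai26}. We know of no such list for other rings $A$.

\subsection{Main Results}
Our first theorem removes the hypothesis $A=\FF_q[\theta]$.

\begin{thm}[Proved in \S\ref{sec:fields}]\label{thm:A}
Let $A$ be arbitrary, and let $R$ be a field with $K\subseteq R\subseteq\ov K$. The coaction exists over $R$ if and only if $H\subseteq R$. In that case $\ov\Zc_R$ is a connected Hopf algebra graded by weight, $\Zc_R$ is a graded right comodule over it, and the antipode $S$ and the coaction satisfy
\begin{equation}\label{eq:ant}
S\bigl(\ov{\zeta_A(\fs)}\bigr)=\ov{\zeta_A^\ant(\fs)},\qquad
\widetilde\Delta(\zeta_A^\ant(\fs))=\sum_{i=0}^r\zeta_A^\ant(\fs[i+1:])\otimes\ov{\zeta_A^\ant(\fs[:i])}.
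\end{equation}
\end{thm}

In particular, the coaction exists over $K$ itself if and only if $A$ is a principal ideal domain.

Over $\ov K$ we prove more. A \emph{twist of level $\fn$}, for a nonzero ideal $\fn\subseteq A$, is a function $\chi\colon A\setminus\{0\}\to\ov\FF_q$ such that, for some period $N\ge1$, the value $\chi(a)$ depends only on $a\bmod\fn$, $\sgn(a)$ and $d(a)\bmod N$. A \emph{letter} of weight $s\ge1$ is a pair $x=(s,\chi)$, and we put
\[
S_d(x)=\sum_{a\in A,\ d(a)=d}\chi(a)a^{-s}.
\]
Then \eqref{eq:def} makes sense for every word $\fs$ in such letters. We identify the integer $s$ with the letter whose twist is the indicator function of $A_+$. Level $\fn=A$ also covers Harada's alternating values \cite{Har21}, and higher levels cover multiple Dirichlet $L$-values. Fix $\Pi\in\CC_\infty$ with $\Pi^{q-1}=\fz$, and give it weight one.

\begin{thm}[Proved in \S\ref{sec:closed}]\label{thm:B}
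Let $A$ be arbitrary and let $\Xc$ be any set of letters. Let $\kappa=1$; if all twists in $\Xc$ have level $A$, we also allow $\kappa=q-1$. Let $\Pc$ be the $\ov K$-algebra generated by $\Pi^\kappa$ and the values $\zeta_A(\fs)$ of all words in $\Xc$. Then $\Pc$ is graded by weight, and \eqref{eq:coaction} together with $\Pi^\kappa\mapsto\Pi^\kappa\otimes1$ defines an algebra homomorphism
\[
\widetilde\Delta\colon\Pc\longrightarrow\Pc\otimes_{\ov K}\Pc/\Pi^\kappa\Pc .
\]
It is a coaction of the Hopf algebra $\Pc/\Pi^\kappa\Pc$, it satisfies \eqref{eq:ant}, and its algebra of coinvariants is $\ov K[\Pi^\kappa]$.
\end{thm}

Finally, for $A=\FF_q[\theta]$ we replace the hypothesis of Theorem \ref{thm:known}(ii) by a necessary and sufficient one. Consider the following subrings of $\FF_p(L_1)$:
\[
\Lambda_0=\FF_p[L_1]_{(L_1)},\qquad\Lambda_\infty=\FF_p[L_1^{-1}]_{(L_1^{-1})},\qquad\Lambda=\Lambda_0\cap\Lambda_\infty .
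\]

\begin{thm}[Proved in \S\ref{sec:rings}]\label{thm:C}
Let $A=\FF_q[\theta]$ and let $R$ be any subring of $\ov K$. The coaction exists over $R$ if and only if $\Lambda\subseteq R$. In that case the other conclusions of Theorem \ref{thm:A} hold as well.
\end{thm}

Note that $\Lambda$ contains neither $L_1$ nor $L_1^{-1}$. When $L_1\in R$, the condition reads $\Lambda_0\subseteq R$, and the coaction is Mishiba's. For other rings $A$, we do not classify the coefficient rings that fail to contain $K$.

The proofs of Theorems \ref{thm:A} and \ref{thm:B} use no list of relations. After the preliminaries of \S\ref{sec:prelim}, we show in \S\ref{sec:mahler} that the truncated sums satisfy a Mahler system on a cover of $X$. By the theorems of Fernandes and Papanikolas, the algebraic relations among the values then define a coset of an algebraic group. A congruence modulo large primes shows that this group contains the torus defining the weight. We deduce the coaction in \S\ref{sec:coaction} and study coefficient rings in \S\ref{sec:rings}.

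Several ideas come from earlier work. Interpolation of power sums is due to Anderson and Thakur for $\FF_q[\theta]$ \cite{AT90}. On general curves, the use of shtuka functions and residues goes back to Thakur \cite{Tha93} and Anderson \cite{And07}; see also \cite{CNP23}. It was Denis who saw that such periods are values of Mahler functions (see \cite{Fer18}). The passage from a coset to a comodule, by means of an even rational point, is modelled on the motivic case \cite[\S2]{Bro12}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Algebraic Setup}
Regard the letters of $\Xc$ as noncommuting variables, and put $E_d=1+\sum_{x\in\Xc}S_d(x)x$. Then \eqref{eq:def} says that
\[
\Phi:=\cdots E_2E_1E_0=\sum_\fs\zeta_A(\fs)\fs,\qquad
\Phi^{-1}=E_0^{-1}E_1^{-1}\cdots=\sum_\fs\zeta_A^\ant(\fs)\fs .
\]
Formula \eqref{eq:coaction} becomes $\widetilde\Delta\Phi=(\Phi\otimes1)(1\otimes\ov\Phi)$.

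\begin{lem}\label{lem:formal}
Let $B$ be $\Zc_R$ or $\Pc$, and let $\ov B$ be its quotient by $\fz$ or $\Pi^\kappa$, respectively. Suppose that $B$ is graded by weight and that the algebra homomorphism $\widetilde\Delta$ exists. Then $\ov B$ is a connected graded Hopf algebra, $\widetilde\Delta$ is a coaction, and \eqref{eq:ant} holds.
\end{lem}
\begin{proof}
The generator $e$ of the ideal satisfies $\widetilde\Delta e=e\otimes1$, so $\widetilde\Delta$ induces a coproduct on $\ov B$. The counit is the projection to weight zero. The bialgebra and comodule axioms are clear on generators, and a connected graded bialgebra has an antipode. The antipode axiom gives $S(\ov\Phi)=\ov\Phi^{-1}$. Finally, $\widetilde\Delta(\Phi^{-1})=(1\otimes\ov\Phi^{-1})(\Phi^{-1}\otimes1)$.
\end{proof}

For finite $\Xc$ and $w\ge1$, let $\Nc$ be the unipotent algebraic group of series in $\Xc$ with constant term $1$, modulo words of weight greater than $w$. For $\varphi\in\Nc$ and $t\in\Aone$, let ${}^t\varphi$ be obtained by multiplying the part of weight $j$ by $t^j$. Put $\Gc=\Nc\rtimes\Gm$. We write $\tor t$ for the elements of $\Gm\subset\Gc$, so that $\tor t\varphi\tor t^{-1}={}^t\varphi$. We fix a faithful matrix representation of $\Gc$ over $\FF_p$.

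The next lemma is a form of a theorem of Milnor and Moore \cite[\S4]{MM65}. It is needed only in \S\ref{sec:rings}.

\begin{lem}\label{lem:MM}
Let $\Hc$ be a connected graded Hopf algebra over a discrete valuation ring, and let $B$ be a connected graded right $\Hc$-comodule algebra, with coaction $\Delta_B$, augmentation $\varepsilon$ and coinvariants $\mathcal C$. Assume that all graded pieces are free of finite rank, and that $(\varepsilon\otimes\id)\Delta_B\colon B\to\Hc$ has a graded linear section $\iota$. Then the map $\mathcal C\otimes\Hc\to B$, $c\otimes h\mapsto c\,\iota(h)$, is bijective.
\end{lem}
\begin{proof}
Since $B/\mathcal C$ is torsion-free, there is a graded linear retraction $r\colon B\to\mathcal C$. Put $\beta=(r\otimes\id)\Delta_B$. Then $\beta(c\,\iota(h))$ equals $c\otimes h$ plus terms of smaller weight in the second factor. So the composite of our map with $\beta$ is bijective, and it suffices to show that $\beta$ is injective. For $b\neq0$, consider the nonzero component of $\Delta_Bb$ of largest weight in the second factor. By coassociativity it lies in $\mathcal C\otimes\Hc$, so $r\otimes\id$ fixes it.
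\end{proof}

\subsection{Mahler Systems}
We use the following two theorems.

\begin{thm}[{Fernandes \cite{Fer18}}]\label{thm:F}
Let $k\subset\ov K$ be a finite extension of $K$ and let $\bq\ge2$ be an integer. Let $\mathbf f=(f_1,\ldots,f_n)^{\mathsf T}\in k[[z]]^n$ converge near $0$ and satisfy $\mathbf f(z^\bq)=\mathsf B(z)\mathbf f(z)$ with $\mathsf B\in\GL_n(k(z))$. Let $\alpha\in\ov K$ with $0<|\alpha|_\infty<1$, and suppose that no $\alpha^{\bq^i}$ with $i\geq0$ is a pole of $\mathsf B$ or $\mathsf B^{-1}$. Then
$\trdeg_kk(\mathbf f(\alpha))=\trdeg_{k(z)}k(z,\mathbf f)$.
\end{thm}

\begin{thm}[{Papanikolas \cite[Theorem 4.2.11]{Pap08}}]\label{thm:P}
Let $\mathcal L/\Fc$ be a separable field extension, and let $\sigma$ be an automorphism of $\mathcal L$ with $\sigma\Fc=\Fc$ and $\mathcal L^\sigma=\Fc^\sigma=C$. Let $W\in\GL_n(\mathcal L)$ satisfy $\sigma(W)W^{-1}\in\GL_n(\Fc)$. Then the Zariski closure of $W$ in $\GL_{n,\Fc}$ is a torsor, for right multiplication, under a closed subgroup scheme of $\GL_n$ defined over $C$.
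\end{thm}

\subsection{Class Fields}\label{sec:CFT}
View $\fn$ as a divisor on $X$ and put $\fm=\fn+\infty$. Let $K^\fm\subset\ov K$ be the maximal abelian extension of $K$ of conductor dividing $\fm$; it contains $\ov\FF_q$. A superscript $(j)$ on a point, divisor or function on $X_{\ov K}$ means that its coefficients are raised to the power $q^j$. We use four standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item Let $J_\fm$ be the generalized Jacobian, and let $\mathfrak d$ be an $\FF_q$-rational divisor of degree one prime to $\fm$. The pullback of the isogeny $y\mapsto y^{(1)}-y$ of $J_\fm$ along $P\mapsto P-\mathfrak d$ is an abelian cover of $X$ of conductor dividing $\fm$ \cite[Chapter VI]{Ser88}.
\item If $\fn=A$, then $\infty$ has ramification index $(Q-1)/(q-1)$ in $K^\fm$, and $K^\fm\cap K_\infty=H$. This follows from class field theory.
\item Let $K'/K$ be finite and separable, and let $N\ge1$. Infinitely many principal primes $\varpi A$ with $\varpi\equiv1\bmod\fn$, $\sgn(\varpi)=1$ and $N\mid d(\varpi)$ split completely in $K'$. This is Chebotarev's theorem, applied to the compositum of $K'$ with a ray class field.
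\item Every Drinfeld $A$-module of rank one over $\CC_\infty$ has $H$ as its smallest field of definition \cite[\S15]{Hay92}.
\end{enumerate}

For $(q-1)\mid j$, put $c_j=\zeta_A(j)/\Pi^j$. The exponential function of a lattice $\mu A$ satisfies $z/\exp(z)=1+\sum_{(q-1)\mid j}\zeta_A(j)\mu^{-j}z^j$. By (F4), this series has coefficients in $H$ for some $\mu$, so $c_j\in H$. Taking $\mu=\Pi$ gives a Drinfeld module defined over $K((c_j)_j)$. Hence
\begin{equation}\label{eq:H}
H=K\bigl(c_j:j>0,\ (q-1)\mid j\bigr).
\end{equation}

\section{Power Sums and Their Galois Group}\label{sec:mahler}
In this section $\Xc$ is finite, $\fn$ is a common level of its twists, and the weight bound $w$ is fixed.

\subsection{Interpolation of the Power Sums}
We consider finite extensions $K'\subset K^\fm$ of $K$ whose closure in $\CC_\infty$ is $\FF(\!(u)\!)$, where $u\in K'$ and $\FF$ is the constant field of $K'$. This can always be arranged by a constant extension. Write $\bq=\#\FF=Q^N$, and let $Y$ be the smooth projective curve over $\FF$ with function field $K'$. Let $y_m\in Y(K')$ be the point at which each function $\beta\in\FF(Y)=K'$ takes the value $\beta^{\bq^m}$. These points are distinct.

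Call a sequence indexed by $m$ \emph{rational} if it equals $h(y_m)$ for all large $m$, for some $h\in K'(Y)$. Up to finitely many terms, the rational sequences form a field. It is generated by $K'$ and the sequences $\beta^{\bq^m}$.

Fix $d_0\geq0$ with $d_0\delta-\deg\fm\ge2g-1$, and put $d_m=d_0+mN$. Let $x_0=(1,\chi_0)$, where $\chi_0$ is the indicator function of $\{a\in\fn:\sgn(a)=1\}$. Write $S_{<d}=\sum_{j<d}S_j$.

\begin{prop}\label{prop:interp}
For every sufficiently large $K'$ as above, the twists of $\Xc$ have period $N$ and values in $\FF$, the elements $\ell_m=1/S_{d_m}(x_0)$ are defined, and the sequences
\[
\ell_{m+1}/\ell_m,\qquad\ell_m^{q-1}S_{<d_m}(q-1),\qquad\ell_m^sS_{d_m+i}(x)\quad\bigl(x=(s,\chi)\in\Xc,\ 0\le i<N\bigr)
\]
are rational.
\end{prop}

\begin{proof}
\emph{Step 1: a shtuka function.} For $a\in K$, let $\underline a$ denote $a$ viewed as a function on $X_{\ov K}$. Let $\xi\in X(K)$ be the point with $\underline a(\xi)=a$. Let $\infty_0$ be a geometric point above $\infty$, and put $\infty_j=\infty_0^{(j)}$. We claim that there are a function $f$ and a divisor $\Vc$ prime to $\fm$, both defined over $K^\fm$, with $\dv f=\Vc^{(1)}-\Vc+\xi-\infty_0$ and
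\begin{equation}\label{eq:norm}
f\equiv1\bmod\fn,\qquad(\underline\pi f)(\infty_0)=1,\qquad f(\infty_j)=1\quad(0<j<\delta).
\end{equation}
Indeed, choose $f_0\in\ov\FF_q(X)$ satisfying \eqref{eq:norm}, and write $\dv f_0=\mathfrak d_0-\infty_0$. By (F1), and since $\ov\FF_q\subset K^\fm$, the class of $\mathfrak d_0-\xi$ in $J_\fm$ equals that of $\Vc^{(1)}-\Vc$ for a divisor $\Vc$ over $K^\fm$. So $\Vc^{(1)}-\Vc-\mathfrak d_0+\xi$ is the divisor of a unique function $f_1\equiv1\bmod\fm$, and $f=f_0f_1$ works.

Take $K'$ so large that $f$, $\Vc$ and the geometric points of $\fm$ are defined over it, and that the assertion about the twists holds. Put $F_n=ff^{(1)}\cdots f^{(n)}$. Choose $n_1\ge0$ such that $f^{(k)}$ is regular and nonzero at $\xi$ for $k>n_1$, and put $\lambda_n=\prod_{n_1<k\le n}f^{(k)}(\xi)$.

\emph{Step 2: a differential.} For $d\ge d_0$, the space $V_d=H^0(X,d\infty-\fm)$ has dimension $n=n(d)=d\delta-\deg\fm+1-g$, and $a\mapsto(a,\pi^da)$ induces
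\begin{equation}\label{eq:classes}
H^0(X,d\infty)/V_d\simeq A/\fn\times\FF_Q .
\end{equation}
Put $e_d(z)=z\prod_{0\ne b\in V_d}(1-z/b)$. By Riemann--Roch there is a nonzero differential $\nu$ on $X_{K'}$ with
$\dv\nu\ge d\infty-\fm-\sum_{j=0}^n\xi^{(j)}$.
Let $r_j$ be its residue at $\xi^{(j)}$. For $a\in H^0(X,d\infty)$, the residue theorem gives
\begin{equation}\label{eq:res}
\sum_{j=0}^nr_ja^{q^j}=-\sum_{P\in\fm}\Res_P(\underline a\,\nu).
\end{equation}
The right side vanishes for $a\in V_d$, so $\sum_jr_jz^{q^j}=r_0e_d(z)$. If $r_0=0$, then all $r_j$ vanish and $\dv\nu\ge d\infty-\fm$, which is impossible for degree reasons. Thus $r_0\ne0$, and $\nu$ is unique up to a scalar.

\emph{Step 3: variation with $m$.} Fix $i\ge0$ and let $d=d_m+i$, so that $n=n(d_0+i)+m\delta N$. The differential $\eta_m=F_n\nu$ spans the line of differentials with divisor at least
\[
\Vc^{(n+1)}-\Vc+\Bigl(d\infty-\fm-\sum_{j=0}^n\infty_j\Bigr).
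\]
The divisor in parentheses does not depend on $m$. The divisor $\Vc^{(n+1)}$ is the specialization at $y_m$ of $\Vc^{(n(d_0+i)+1)}$, viewed as a divisor over $\FF(Y)\subset K'(Y)$. Formation of global sections commutes with specialization on a dense open subset of $Y_{K'}$. After scaling $\nu$, we may therefore assume that, for large $m$, the $\eta_m$ are the specializations at $y_m$ of one differential on $X_{K'(Y)}$. Then $\Res_P(h\eta_m)$ is a rational sequence for any fixed $h\in K'(X)$ and $P\in X(K')$.

Fix $j$. Since $\nu$ has at most a simple pole at $\xi^{(j)}$, for large $m$ we have
\[
r_j\lambda_n^{q^j}=\Res_{\xi^{(j)}}\Bigl(\frac{\eta_m}{F_{n_1+j}}\Bigr)\prod_{n<k\le n+j}f^{(k)}(\xi^{(j)}).
\]
This sequence is rational. Hence each coefficient of $e_d(\lambda_nz)/\lambda_n$ is rational.

Next fix a nonzero class $c\in A/\fn\times\FF_Q$, and let $a$ represent it in \eqref{eq:classes}. At $P\in\fn$ we have $\Res_P(\underline a\nu)=\Res_P(\underline a\eta_m)$ by \eqref{eq:norm}, and here $a$ can be replaced by a fixed representative modulo $\fn$. At $P=\infty_k$, let $\mu$ be the order of the pole of $F_n$. Then \eqref{eq:norm} gives
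\[
\Res_P(\underline a\nu)=(\underline\pi^d\underline a)(P)\cdot\Res_P(\underline\pi^{\mu-d}\eta_m).
\]
Neither the first factor nor $\mu-d$ depends on $m$. By \eqref{eq:res}, $r_0e_d(a)$ is rational. Hence so is the nonzero sequence $e_d(a)/\lambda_n$.

\emph{Step 4: power sums.} Logarithmic differentiation gives
\begin{equation}\label{eq:gen}
\sum_{s\ge1}z^{s-1}\sum_{b\in V_d}(a+b)^{-s}=\frac1{e_d(a)-e_d(z)} .
\end{equation}
Replacing $z$ by $\lambda_nz$, we see that $\lambda_n^s\sum_b(a+b)^{-s}$ is rational. The coefficient of $z^q$ in $e_d$ is $\sum_{0\ne b\in V_d}b^{1-q}$, so this sum times $\lambda_n^{q-1}$ is rational too. Summing over classes shows that $\lambda_n^sS_d(x)$ and $\lambda_n^{q-1}S_{<d}(q-1)$ are rational. Finally, $\ell_m=e_{d_m}(a)$ for $a$ in the class $(0,1)$, and $\lambda_{n(d_m+i)}/\lambda_{n(d_m)}$ is rational. So $\ell_m/\lambda_{n(d_m+i)}$ is rational for each fixed $i\geq0$, and the proposition follows.
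\end{proof}

\subsection{The Analytic Solution}\label{sec:analytic}
Put $\Phi_m=E_{d_m-1}\cdots E_0\in\Nc(K')$ and $\Psi_m=\tor{\ell_m}\Phi_m\in\Gc(K')$. By Proposition \ref{prop:interp}, there are $\rho\in K'(Y)^\times$ and $M_1\in\Nc(K'(Y))$ such that, for large $m$,
\[
\rho(y_m)=\ell_{m+1}/\ell_m,\qquad M_1(y_m)={}^{\ell_m}(\Phi_{m+1}\Phi_m^{-1}).
\]
Thus $\Psi_{m+1}=M(y_m)\Psi_m$ with $M=\tor\rho M_1$.

Embed $\Fc=\ov K(Y)$ in $\ov K(\!(z)\!)$ by expanding functions in the local parameter $u=z^{q-1}$. Let $\sigma$ be the substitution $z\mapsto z^\bq$. Choose a $(q-1)$-st root $\alpha\in\ov K$ of the scalar $u\in K'$, and put $\alpha_m=\alpha^{\bq^m}$. The expansion of $h\in\Fc$ converges in a punctured disc, and its value at $\alpha_m$ is $h(y_m)$ for large $m$. Note that a convergent Laurent series is determined by its values at the $\alpha_m$.

\begin{prop}\label{prop:W}
After a constant extension of $K'$, there are a finite extension $k/K'$ and a convergent $W\in\Gc(k(\!(z)\!))$ with the following properties.
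\begin{enumerate}
\item $\sigma W=MW$, and $W(\alpha_m)=\Psi_m\Phi^{-1}\tor\Pi$ for large $m$.
\item Each element of $\Aut(\ov K/K')$, acting on coefficients, sends $W$ to $W\tor\epsilon$ for some $\epsilon\in\FF_q^\times$.
\item There is an integer $b$ with $W(\epsilon z)=W\tor{\epsilon^b}$ for all $\epsilon\in\FF_q^\times$. If $\fn=A$, then $b$ is prime to $q-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $h\in K'(Y)$ interpolate $\ell_m^{q-1}S_{<d_m}(q-1)$. The values of $h_1=\sigma h/(h\rho^{q-1})$ at $y_m$ tend to $1$, so $h_1\in1+uK'[[u]]$. Since $h$ and $\sigma h$ have the same leading coefficient, that of $\rho$ lies in $\FF_q^\times$. A constant extension of degree $q-1$ replaces $\rho$ by $\prod_{i=0}^{q-2}\sigma^i\rho$. We may therefore assume that $\rho$ has leading coefficient $1$.

The convergent series $h\prod_{i\ge0}\sigma^ih_1$ has the value $(\ell_m\Pi)^{q-1}$ at $\alpha_m$. It has a convergent $(q-1)$-st root
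\[
\omega\in cz^b(1+uK'[[u]]),\qquad c^{q-1}\in K',\qquad b=\operatorname{ord}_uh .
\]
We have $(\sigma\omega/\omega)^{q-1}=\rho^{q-1}$, so $\sigma\omega=\rho\omega$ by comparing leading coefficients. Thus $\omega(\alpha_m)/\ell_m$ is eventually constant, and we choose $c$ so that the constant is $\Pi$.

The series $M_2={}^{1/\omega}M_1$ has the values ${}^{1/\Pi}(\Phi_{m+1}\Phi_m^{-1})$, which tend to $1$. So $M_2\equiv1\bmod z$, and the product $T=\cdots(\sigma^2M_2)(\sigma M_2)M_2$ converges, both formally and near $0$. Its value at $\alpha_m$ is ${}^{1/\Pi}(\Phi\Phi_m^{-1})$. Hence $W=\tor\omega T^{-1}$ satisfies (i). The coefficients of weight $j$ of each $\sigma^iM_2$, and therefore of $T$, lie in $\omega^{-j}K'(\!(u)\!)$. So $W\in\Nc(K'(\!(u)\!))\tor\omega$. This gives (ii) and the first part of (iii).

Suppose that $\fn=A$. Then $V_j$ consists of $0$ and the elements $a\in A$ with $d(a)<j$. Also $\ell_m=e_{d_m}(a)$ with $d(a)=d_m$. The product defining $e_{d_m}$ gives
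\[
-v_\infty(\ell_m)=d_m+\sum_{j\le d_m}(\#V_j-1)=\frac{Q}{Q-1}\,q^{n(d_0)}\bq^m+O(m).
\]
On the other hand, $(q-1)v_\infty(\ell_m)=v_\infty(h(y_m))=b\bq^m/e+O(1)$, where $e$ is the ramification index of $\infty$ in $K'$. Thus $-b=Qq^{n(d_0)}e(q-1)/(Q-1)$. By (F2), $e$ divides $(Q-1)/(q-1)$, so the integer $b$ divides a power of $q$.
\end{proof}

\subsection{The Galois Group and the Weight}\label{sec:group}
The map $\sigma$ is an automorphism of the perfect closures of $\Fc$ and of $\ov K(\!(z)\!)$, with fixed field $\ov K$ in both. So Theorem \ref{thm:P} applies to $W$. From now on, varieties are reduced and defined over $\ov K$.

Let $Z\subset Y\times\Gc$ be the Zariski closure of $W$. Its geometric generic fibre over $Y$ is a left coset of a closed subgroup $\Gamma\subseteq\Gc$. By constructibility, the same is true of all but finitely many closed fibres $Z_y$. For large $m$, we have $W(\alpha_m)\in Z_{y_m}(\CC_\infty)$. Also $\sigma W=MW$ gives $M(y_m)Z_{y_m}\subseteq Z_{y_{m+1}}$, and this inclusion of cosets is an equality. Consequently
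\[
\mathcal T=\Psi_m^{-1}Z_{y_m}
\]
does not depend on $m$ for large $m$, and it contains $\Phi^{-1}\tor\Pi$. Choose $\gamma_0\in\mathcal T(\ov K)$ and write $\mathcal T=\gamma_0\Gamma=G\gamma_0$, where $G=\gamma_0\Gamma\gamma_0^{-1}$.

The next lemma is the main point. Unlike the results above, it depends on the power sums of small degree, which Proposition \ref{prop:interp} does not describe.

\begin{lem}\label{lem:torus}
The group $G$ contains the standard torus $\Gm\subset\Gc$.
\end{lem}

\begin{proof}
Embed $\Gc$ in $\Nc\times\Aone$ by $\varphi\tor t\mapsto(\varphi,t)$. Left translations extend by $(\varphi,t)(\varphi',t')=(\varphi\cdot{}^t\varphi',tt')$, and $\Psi_m=({}^{\ell_m}\Phi_m,\ell_m)$. We first show that the closure $\ov G$ of $G$ contains $(1,0)$.

Let $Z'$ be the closure of $Z\gamma_0^{-1}$ in $Y\times\Nc\times\Aone$. Taking closures commutes with passing to all but finitely many fibres, so $Z'_{y_m}=\Psi_m\ov G$ for all large $m$. Fix $m$ in this range. Take a prime $\varpi$ as in (F3) with $d(\varpi)=rN>d_m$, and extend it to a place of $\ov K$. For $d<2rN$ and $x=(s,\chi)\in\Xc\cup\{x_0\}$, we have
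\[
\varpi^sS_d(x)\equiv S_{d-rN}(x)
\]
at this place, where power sums of negative degree are zero. Indeed, the terms with $\varpi\nmid a$ vanish. In the others, $a=\varpi a'$ with $a'$ prime to $\varpi$ and $\chi(a)=\chi(a')$. It follows that ${}^\varpi\Phi_{m+r}\equiv\Phi_m$ and $\varpi/\ell_{m+r}\equiv1/\ell_m$. Since $\varpi$ splits completely in $K'$ and $\#(A/\varpi)=\bq^r$, we also have $y_{m+r}\equiv y_m$. After discarding finitely many $\varpi$, we obtain
\[
(y_{m+r},\Psi_{m+r})\equiv(y_m,{}^{\ell_m}\Phi_m,0).
\]
The left side lies on $Z'$. So each equation of $Z'$, evaluated at the right side, gives an element of $\ov K$ that vanishes at places above infinitely many primes of $A$. That element is zero. Thus $\Psi_m\cdot(1,0)\in\Psi_m\ov G$, and $(1,0)\in\ov G$.

In particular, $G\to\Gm$ is surjective. Maximal tori of the connected solvable group $\Gc$ are conjugate under $\Nc$, so $G=U\cdot\beta\Gm\beta^{-1}$ with $U=G\cap\Nc$ and $\beta\in\Nc(\ov K)$. Every $(\varphi,t)\in G$ then satisfies $\varphi\cdot{}^t\beta\in U\beta$. This is a closed condition on $\Nc\times\Aone$. At $(1,0)$ it says that $\beta\in U$. Hence $\Gm\subseteq G$.
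\end{proof}

\begin{prop}\label{prop:closure}
The subgroup $U=G\cap\Nc$ is stable under $\varphi\mapsto{}^t\varphi$. There is $\gamma\in\Nc(\ov K)$ with $\mathcal T=G\gamma^{-1}$, and the Zariski closure of $(\Phi,\Pi)$ in $\Nc\times\Aone$ is
\[
\{({}^t\gamma\cdot\varphi,\ t):\varphi\in U,\ t\in\Aone\}.
\]
If $\fn=A$, this closure is stable under $\Aut(\ov K/K')$, and $\gamma$ can be chosen with ${}^\epsilon\gamma=\gamma$ for all $\epsilon\in\FF_q^\times$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:torus}, $G=U\rtimes\Gm$. This gives the stability of $U$ and the existence of $\gamma$. The curve $t\mapsto{}^t\varphi$ joins $\varphi\in U$ to $1$, so $U$ is connected and $\mathcal T$ is irreducible.

Consider the $k(z)$-span of the products of the matrix entries of $W$ with the elements of $k(Y)$. It is finite-dimensional and stable under $\sigma$. Choose a basis $\mathbf f$ consisting of power series, and write $\sigma\mathbf f=\mathsf B\mathbf f$. The matrix $\mathsf B$ is invertible, because $k(z)$ and $k(\!(z^\bq)\!)$ are linearly disjoint over $k(z^\bq)$. The transcendence degree of $\mathbf f$ over $k(z)$ is $\dim\Gamma=\dim\mathcal T$. For large $m$, Theorem \ref{thm:F} applies at $\alpha_m$, and the entries of $\mathbf f(\alpha_m)$ lie in $\ov K(W(\alpha_m))=\ov K(\Phi,\Pi)$. Hence $\Phi^{-1}\tor\Pi$ is a generic point of $\mathcal T$, and $\tor\Pi^{-1}\Phi$ is a generic point of $\gamma G$. Since $\tor t^{-1}\varphi\in\gamma G$ is equivalent to $\varphi\in{}^t\gamma\cdot U$, the closure is as stated.

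Let $\fn=A$. The substitution $z\mapsto\epsilon z$ fixes $\Fc$, so $W(\epsilon z)$ lies in the generic fibre of $Z$. By Proposition \ref{prop:W}(iii), $\tor\epsilon\in\Gamma$ for all $\epsilon\in\FF_q^\times$. By Proposition \ref{prop:W}(ii), $Z$ is then stable under $\Aut(\ov K/K')$. So is $\mathcal T$, since $y_m$ and $\Psi_m$ are defined over $K'$.

Finally, let $\epsilon$ generate $\FF_q^\times$. The semisimple element $\tor\epsilon$ lies in a maximal torus of the connected solvable group $\Gamma=\gamma G\gamma^{-1}$. After changing $\gamma$ within $\gamma U$, this torus is $\gamma\Gm\gamma^{-1}$. Projecting to $\Gm$ shows that $\gamma^{-1}\tor\epsilon\gamma=\tor\epsilon$, that is, ${}^\epsilon\gamma=\gamma$.
\end{proof}

\section{The \texorpdfstring{$\infty$}{Infinity}-adic Coaction and the Antipode}\label{sec:coaction}
\subsection{The Coaction over \texorpdfstring{$\ov K$}{the Algebraic Closure}}\label{sec:closed}

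\begin{proof}[Proof of Theorem \ref{thm:B}]
First let $\Xc$ be finite, and let $\Pc_{\Xc,w}$ be generated by $\Pi^\kappa$ and the values of weight at most $w$. Let $\varphi$ be the universal point of $U$, with coefficients in the graded Hopf algebra $\ov K[U]$. By Proposition \ref{prop:closure}, we may assume that ${}^t\gamma$ has coefficients in $\ov K[t^\kappa]$, and
\[
\Pi^\kappa\longmapsto t^\kappa,\qquad\Phi\longmapsto{}^t\gamma\cdot\varphi
\]
defines an isomorphism $\Pc_{\Xc,w}\simeq\ov K[t^\kappa]\otimes\ov K[U]$. It sends a value of weight $j$ to a homogeneous element of degree $j$, so $\Pc_{\Xc,w}$ is graded by weight. The quotient by $\Pi^\kappa$ is $\ov K[U]$, with $\ov\Phi=\varphi$. The coproduct of $\ov K[U]$ therefore induces an algebra homomorphism with $\Pi^\kappa\mapsto\Pi^\kappa\otimes1$ and $\Phi\mapsto(\Phi\otimes1)(1\otimes\ov\Phi)$. Its coinvariants are $\ov K[\Pi^\kappa]$.

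In general, $\Pc$ is the directed union of such algebras. The gradings and the maps are compatible, being given by the same formulas on generators. Tensor products, quotients and kernels commute with directed limits, so the same assertions hold for $\Pc$. Lemma \ref{lem:formal} gives the rest.
\end{proof}

Taking the positive integers as letters and $\kappa=q-1$, we see that the coaction exists over $\ov K$. We also see that $\Zc_R$ is graded by weight for every subring $R\subseteq\ov K$.

\subsection{The Field of Coefficients}\label{sec:fields}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $I$ be the ideal of polynomial relations over $\ov K$ among the multiple zeta values of weight at most $w$. Since $K_\infty/K$ is separable, $K_\infty$ is a regular extension of the separable algebraic extension $\ov K\cap K_\infty$ of $K$. So $I$ is defined over $\ov K\cap K_\infty$. By Proposition \ref{prop:closure} with $\fn=A$, it is also stable under $\Aut(\ov K/K')$. Its smallest field of definition thus lies in $K'\cap K_\infty$, which is contained in $H$ by (F2).

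For $R\supseteq H$, it follows that $\Zc_R\otimes_R\ov K=\Zc_{\ov K}$. Hence $\Zc_R\otimes_R\ov\Zc_R$ embeds in $\Zc_{\ov K}\otimes_{\ov K}\ov\Zc_{\ov K}$, and the coaction over $\ov K$ restricts to one over $R$. Lemma \ref{lem:formal} gives the remaining properties.

Conversely, suppose that the coaction exists over $R\supseteq K$. By \eqref{eq:H}, it suffices to show that each $c=c_j$ lies in $R$. As $c\fz^{j/(q-1)}=\zeta_A(j)$, there is a least $i\ge0$ with $x=c\fz^i\in\Zc_R$. Since $c$ is separable over $R$, there is a polynomial $\mu$ over $R[\fz]$ with $\mu(x)=0$ and $\mu'(x)\ne0$. Write $\widetilde\Delta x=x\otimes1+y$, where all components of $y$ have positive weight in the second factor. Because $\widetilde\Delta\fz=\fz\otimes1$, applying $\widetilde\Delta$ to $\mu(x)=0$ shows that
\[
(\mu'(x)\otimes1)\,y\in y^2\cdot(\Zc_R\otimes_R\ov\Zc_R).
\]
The element $\mu'(x)\otimes1$ is not a zero divisor, since $\Zc_R$ is a domain and $R$ is a field. Looking at the component of lowest weight in the second factor, we get $y=0$. If $i>0$, the component of $\widetilde\Delta x$ of weight zero in the first factor gives $\ov x=0$. Then $c\fz^{i-1}\in\Zc_R$, contrary to minimality. So $i=0$, and $c$ lies in the weight zero part $R$ of $\Zc_R$.
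\end{proof}

\section{Coefficient Rings for \texorpdfstring{$\FF_q[\theta]$}{the Polynomial Ring}}\label{sec:rings}
From now on $A=\FF_q[\theta]$ and $K_0=\FF_p(L_1)$.

\subsection{Bases and Power Sums}
A \emph{Thakur index} is one whose entries are at most $q$ and whose last entry, if there is one, is less than $q$. The corresponding values are linearly independent over $\ov K$ and span $\Zc_{\FF_p[L_1]}$ \cite{Cha14,ND21,CCM23,IKLNP24}. A product of multiple zeta values is an $\FF_p$-linear combination of multiple zeta values of the total weight \cite{Tha10}. We need the following case of Chen's formula \cite{Che15}:
\begin{equation}\label{eq:chen}
\zeta_A(1)\zeta_A(n)=\zeta_A(1,n)+\zeta_A(n,1)+\zeta_A(n+1)+\sum_{\substack{0<j<n\\(q-1)\mid j}}\zeta_A(n+1-j,j).
\end{equation}

Put $D_i=\prod_{k=0}^{i-1}(\theta^{q^i}-\theta^{q^k})$. Carlitz's formulas (see \cite{Tha04}) state that, for $\fn=A$,
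\[
e_d(z)=\sum_{i=0}^d\frac{L_d\,z^{q^i}}{D_iL_{d-i}^{q^i}},\qquad e_d(\theta^d)=L_d,\qquad
\zeta_A(q^n-1)=\frac{(L_1\fz)^{(q^n-1)/(q-1)}}{L_n}.
\]
Define $b_i,h_s\in K[x]$ by
\[
b_i=\frac1{D_i}\prod_{k=1}^i(\theta^{q^i}-x^{q^k}),\qquad\sum_{s\ge1}h_sz^{s-1}=\Bigl(1-\sum_{i\ge0}b_iz^{q^i}\Bigr)^{-1}.
\]
From \eqref{eq:gen} and the coefficient of $z^q$ in $e_d$, we obtain
\begin{equation}\label{eq:carlitz}
L_d^sS_d(s)=h_s(\theta^{q^d}),\qquad L_d^{q-1}S_{<d}(q-1)=-b_1(\theta^{q^d}).
\end{equation}
In particular, $S_d(s)=L_d^{-s}$ for $s\le q$, and we recover Thakur's relation \cite{Tha09}
\begin{equation}\label{eq:thakur}
S_d(q)=L_1S_{d+1}(1)S_{<d+1}(q-1).
\end{equation}

Let $\Oc$ be a discrete valuation ring with fraction field $K_0$. The graded pieces of $\Zc_\Oc$ are free of finite rank, and their bases are linearly independent over $\ov K$. So $\Zc_R=\Zc_\Oc\otimes_\Oc R$ for every $R\supseteq\Oc$. Thus, if the coaction exists over $\Oc$, it exists over every such $R$.

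\subsection{Existence of the Coaction}

\begin{prop}\label{prop:zero}
The coaction exists over $\Lambda_0$, and it equals Mishiba's coaction.
\end{prop}

\begin{proof}
For $j\ge1$, we have $\theta^{q^j}-\theta=-\sum_{k=0}^{j-1}L_1^{q^k}\in L_1\Lambda_0^\times$. Hence $D_i\in L_1^{(q^i-1)/(q-1)}\Lambda_0^\times$. Moreover,
\[
\theta^{q^i}-x^{q^k}=(\theta^{q^{i-k}}-\theta)^{q^k}-(L_1b_1)^{q^{k-1}}\in L_1^{q^{k-1}}\Lambda_0[b_1].
\]
So $b_i$ is a polynomial in $b_1$ over $\Lambda_0$, of degree $(q^i-1)/(q-1)$. By \eqref{eq:carlitz}, there are $c_{s,j}\in\Lambda_0$, independent of $d$, with
\[
S_d(s)=\sum_{0\le j(q-1)<s}c_{s,j}\,L_d^{-(s-j(q-1))}S_{<d}(q-1)^j .
\]

Let $\mathfrak H$ be the free $\Lambda_0$-module on the indices. Write $[-,-]$ for concatenation, $*$ for the stuffle product, and $\Delta$ for deconcatenation. Both $\Delta$ and the evaluation $\Li\colon[\fs]\mapsto\Li_\fs(\mathbf1)$ are multiplicative for $*$, and so are the truncations of $\Li$ to $d_1<d$. Define $\Theta(\varnothing)=1$ and
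\[
\Theta(s,\mathfrak t)=\sum_jc_{s,j}\bigl[s-j(q-1),\ [q-1]^{*j}*\Theta(\mathfrak t)\bigr].
\]
Induction on the length of $\fs$, applied to the truncated sums, gives $\Li(\Theta(\fs))=\zeta_A(\fs)$.

As in \cite{Tsu26}, consider $\mathcal R=(\id\otimes\ov\Li)\Delta$. This map is multiplicative, and
\[
\mathcal R[q-1]=[q-1]\otimes1,\qquad\mathcal R[s,P]=1\otimes\ov{\Li[s,P]}+([s,-]\otimes\id)\mathcal RP .
\]
A second induction gives $\mathcal R\Theta(\fs)=\sum_i\Theta(\fs[:i])\otimes\ov{\zeta_A(\fs[i+1:])}$. Mishiba's homomorphism in Theorem \ref{thm:known}(i) sends $\Li(P)$ to $(\Li\otimes\id)\mathcal RP$, so it satisfies \eqref{eq:coaction}.
\end{proof}

In particular, the coaction exists over $K_0$. For a discrete valuation ring $\Oc$ with fraction field $K_0$, let $\Hc_\Oc$ be the image of $\Zc_\Oc$ in $\ov\Zc_{K_0}$. It is a Hopf algebra with free graded pieces, and it coacts on $\Zc_\Oc$. By Theorem \ref{thm:B}, the coinvariants are $\mathcal E_\Oc=\Zc_\Oc\cap K_0[\fz]$. Lemma \ref{lem:MM} gives an isomorphism of $\mathcal E_\Oc$-modules
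\begin{equation}\label{eq:free}
\mathcal E_\Oc\otimes_\Oc\Hc_\Oc\simeq\Zc_\Oc .
\end{equation}

\begin{prop}\label{prop:infty}
The coaction exists over $\Lambda_\infty$.
\end{prop}
\begin{proof}
Let $\Oc=\Lambda_\infty=\{c\in K_0:|c|_\infty\le1\}$. All elements of $\Zc_\Oc$ have absolute value at most $1$, and $|\fz|_\infty=1$. So the graded ring $\mathcal E_\Oc$ equals $\Oc[\fz]$. Now \eqref{eq:free} shows that $\ov\Zc_\Oc=\Hc_\Oc$.
\end{proof}

\subsection{Obstructions}
We first bound the denominators in $\mathcal E_\Oc$ at the remaining places.

\begin{lem}\label{lem:denom}
Let $v$ be a prime of $A$ of degree $n\ge2$, and let $\Oc=A_{(v)}\cap K_0$. If $c\in K_0$, $c\fz^j\in\Zc_\Oc$ and $0\leq j(q-1)<q^n-1$, then $c\in\Oc$.
\end{lem}

\begin{proof}
Let $B$ be the polynomial ring over $\Oc$ with one variable for each non-empty index, graded by weight. Deconcatenation $\Delta$ makes it a Hopf algebra with quotient $\Hc_\Oc$. Let $\mathcal C\subset B$ be the coinvariants for the right coaction of $\Hc_\Oc$. Coassociativity gives $\Delta\mathcal C\subseteq B\otimes\mathcal C$. Applying Lemma \ref{lem:MM} to $B$ and to its quotient $\Zc_\Oc$, with compatible sections, we see that evaluation at $\Phi$ maps $\mathcal C$ onto $\mathcal E_\Oc$.

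By \eqref{eq:carlitz}, we can run \S\S\ref{sec:analytic}--\ref{sec:group} with $K'=K$, $d_m=m$, $\ell_m=L_m$ and $u=-1/\theta$. Then $\Fc=\ov K(x)$ with $x(y_m)=\theta^{q^m}$. No constant extension is needed, because $\rho=\theta-x^q$ has leading coefficient $1$ in the parameter $-1/x$.

Let $P\in\mathcal C$ be homogeneous of weight $w>0$, and use the letters $1,\ldots,w$ and the weight bound $w$. The algebras $\ov K[U]$ and $\ov\Zc_{\ov K}$ agree in weights at most $w$, so $P$ is a right $U$-invariant function on $\Nc$. Hence $\varphi\tor t\mapsto P(\varphi)$ is a right $G$-invariant function on $\Gc$. It is constant on the geometric generic fibre of $Z\gamma$, so its value $\phi_P$ at $W\gamma$ is purely inseparable over $\Fc$. Since $\ov K(\!(z)\!)/\Fc$ is separable, $\phi_P\in\ov K(x)$. As $W(\alpha_m)\gamma\in\Psi_mG$, for large $m$ we have
\begin{equation}\label{eq:phi}
\phi_P(\theta^{q^m})=L_m^wP(\Phi_m).
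\end{equation}
For $w=0$, put $\phi_P=P$.

We show by induction that $\phi_P\in A_{(v)}[x]$ when $w<q^n-1$. Write $\Delta P=1\otimes P+\sum P'\otimes P''$, with homogeneous $P''\in\mathcal C$ of weight less than $w$. Since $\Phi_{m+1}=E_m\Phi_m$, equations \eqref{eq:carlitz} and \eqref{eq:phi} give
\[
\phi_P(x^q)=(\theta-x^q)^w\bigl(\phi_P(x)+\psi(x)\bigr),
\]
where $\psi$ is a polynomial over $\Oc$ in the $\phi_{P''}$ and the $h_s$ with $s\le w$. These $h_s$ involve only the $b_i$ with $i<n$, and for such $i$ we have $v\nmid D_i$. So $\psi\in A_{(v)}[x]$. Comparing the degrees of the denominators shows that $\phi_P$ is a polynomial, and \eqref{eq:phi} shows that its coefficients lie in $K$.

Suppose that $\phi_P$ is not $v$-integral. Scaling and reducing modulo $v$ gives a nonzero polynomial $\phi$ with $\phi(x^q)=(\ov\theta-x^q)^w\phi(x)$, where $\ov\theta$ is the class of $\theta$. Let $o_i$ be its order of vanishing at $\ov\theta^{q^i}$, for $0\le i<n$. Then $qo_{i+1}=o_i$ for $i<n-1$, and $qo_0=o_{n-1}+qw$. Hence $(q^n-1)o_{n-1}=qw$. This is impossible for $0<w<q^n-1$, which completes the induction.

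Now choose $P\in\mathcal C$ of weight $j(q-1)$ with $P(\Phi)=c\fz^j$. By \eqref{eq:carlitz} and \eqref{eq:phi}, $c$ is the value at $x=\infty$ of $\phi_P/(-b_1)^j$. The leading coefficient of $b_1$ is the $v$-unit $1/L_1$, so $c\in A_{(v)}$.
\end{proof}

The second obstruction concerns rings that contain no valuation ring of $K_0$.

\begin{lem}\label{lem:val}
If the coaction exists over a local ring $R\subseteq\ov K$, then $L_1\in R$ or $L_1^{-1}\in R$.
\end{lem}

\begin{proof}
Let $\fM$ be the maximal ideal and $k=R/\fM$. Suppose that neither element lies in $R$. Then
\begin{equation}\label{eq:star}
r\in R\ \text{ and }\ rL_1\in R\quad\Longrightarrow\quad r,\ rL_1\in\fM .
\end{equation}
Put $a=\zeta_A(q)$ and $b=\zeta_A(1,q-1)$. By \eqref{eq:thakur}, $a=L_1b$. This relation spans all $\ov K$-linear relations in weight $q$, because $(q)$ is the only index of that weight which is not a Thakur index. By \eqref{eq:star}, the values of all indices of weight $q$ form a basis of the weight $q$ part of $\Zc_R\otimes k$.

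Since $\zeta_A(1)\fz=a+b+\zeta_A(q-1,1)$, there is an $R$-linear map $\partial\colon\ov\Zc_R\to k$, supported in weight $q$, which sends $\ov b$ to $1$, sends $\ov{\zeta_A(q-1,1)}$ to $-1$, and kills the other indices. This is consistent also for $q=2$. Put $\Dc=(\id\otimes\partial)\widetilde\Delta\colon\Zc_R\to\Zc_R\otimes k$. We have $\widetilde\Delta a=a\otimes1+1\otimes\ov a$ and $\widetilde\Delta b=b\otimes1+1\otimes\ov b$. If $y$ and $y'=L_1y$ both lie in $\Zc_R$, then applying $\Dc$ to $ay=by'$ gives
\begin{equation}\label{eq:D}
y'=a\,\Dc y-b\,\Dc y'\qquad\text{in }\Zc_R\otimes k.
\end{equation}

Suppose that $q>2$. Consider the formal sums of indices
\begin{align*}
P_1&=[1,q],&Q_1&=[1,1,q-1]+[2,q-1],\\
P_2&=[1,q]+[q,1]+[q+1]+[2,q-1],&Q_2&=2[1,1,q-1]+[1,q-1,1]+[2,q-1]+[1,q].
\end{align*}
They are linearly independent over $\FF_p$. We have $\zeta_A(P_2)=\zeta_A(1)a$ by \eqref{eq:chen}, and $\zeta_A(Q_2)=\zeta_A(1)b$ by the stuffle product. So \eqref{eq:thakur} gives $\zeta_A(P_i)=L_1\zeta_A(Q_i)$ for $i=1,2$. These two relations span all relations in weight $q+1$, where only $(q+1)$ and $(1,q)$ fail to be Thakur indices. By \eqref{eq:star}, the values of all indices of weight $q+1$ are linearly independent in $\Zc_R\otimes k$. But \eqref{eq:D} with $y=\zeta_A(Q_1)$ now says that $P_1\in kP_2+kQ_2$, a contradiction.

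Suppose that $q=2$. From \eqref{eq:chen} and \eqref{eq:thakur} we obtain
\begin{align*}
\zeta_A(1,2)&=L_1\bigl(\zeta_A(1,1,1)+\zeta_A(2,1)\bigr),&\zeta_A(3)&=L_1\zeta_A(1,2),\\
\zeta_A(1,1,2)&=L_1\bigl(\zeta_A(1,1,1,1)+\zeta_A(1,2,1)\bigr),&b^2&=L_1\bigl(\zeta_A(2,1,1)+\Li_{(3,1)}(\mathbf1)\bigr),
\end{align*}
where we used $b^2=\zeta_A(2,2)$. For $y=\zeta_A(1,2)$ we have $\Dc y=\Dc y'=0$, so $\zeta_A(3)\in\fM\Zc_R$ by \eqref{eq:D}. Taking the coefficient of $\zeta_A(1,1,1)$ in Thakur's basis gives $L_1^2\in\fM+\fM L_1+\fM L_1^2$, and hence $L_1^2\in\fM+\fM L_1$. Thus $R'=R+RL_1$ is a ring and $L_1^2\in\fM R'$. On the other hand, $L_1\notin\fM R'$, since $L_1\notin R$.

Now take $y=\zeta_A(1,1,1,1)+\zeta_A(1,2,1)$. Then $\Dc y=b$ and $\Dc y'=0$, so \eqref{eq:D} gives
\[
L_1y\equiv ab=L_1b^2\equiv0\pmod{\fM\Zc_{R'}}.
\]
Since $y$ is a sum of two elements of Thakur's basis of $\Zc_{R'}$, this forces $L_1\in\fM R'$, a contradiction.
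\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The coaction exists over $R$ exactly when the right sides of \eqref{eq:coaction} satisfy every polynomial relation over $R$ among the $\zeta_A(\fs)$. This can be checked after localizing at the maximal ideals of $R$, and so can the condition $\Lambda\subseteq R$. We may therefore assume that $R$ is local.

If $\Lambda\subseteq R$, then $R$ contains the localization of $\Lambda$ at a prime, and hence contains $\Lambda_0$ or $\Lambda_\infty$. Propositions \ref{prop:zero} and \ref{prop:infty} give the coaction.

Conversely, suppose that the coaction exists and that $\Lambda\not\subseteq R$. By Lemma \ref{lem:val}, $\Oc=R\cap K_0$ is a valuation ring of $K_0$, different from $K_0$, $\Lambda_0$ and $\Lambda_\infty$. So $\Oc=A_{(v)}\cap K_0$ for a prime $v\nmid L_1$ of $A$, whose degree $n$ is at least $2$. Put $j=q^n-1$. Apply $\widetilde\Delta$ to the formula \eqref{eq:chen} for $\zeta_A(1)\zeta_A(j+q-1)$, and take the component of weights $(q,j)$. This gives
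\[
\zeta_A(q)\otimes\ov{\zeta_A(j)}=0 .
\]
Now $\zeta_A(q)=L_1\zeta_A(1,q-1)$ is a unit multiple of a basis element of $\Zc_R$. Hence $\ov{\zeta_A(j)}=0$, and so $\zeta_A(j)/\fz\in\Zc_R\cap\Zc_{K_0}=\Zc_\Oc$. By Carlitz's formula, $\zeta_A(j)/\fz=(L_1^i/L_n)\fz^{i-1}$ with $i=j/(q-1)$. Lemma \ref{lem:denom} gives $L_1^i/L_n\in\Oc$, which is false because $v\mid L_n$.

This proves the criterion. The last assertion of the theorem is Lemma \ref{lem:formal}.
\end{proof}

\end{document}
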